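# Optimal communication complexity of deterministic local gradient steps with drift correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies distributed algorithms in which agents take a fixed number of drift-corrected gradient steps between two exchanges. The main examples are SCAFFOLD and Local Exact-Diffusion. For general smooth strongly convex objectives, their known guarantees are no better than those of gradient descent, and faster guarantees have required a random number of local steps or a different local problem. We show that neither change is needed. For every number of local steps, stepsize up to $1/L$, and network, we determine the worst-case linear rate up to absolute constants. With suitable tuning, the methods need $O(\sqrt{\kappa/\gamma}\log(1/\varepsilon))$ rounds, where $\kappa$ is the condition number and $\gamma$ is the spectral gap. This matches the lower bound for black-box methods. We also obtain an $O(1/R^2)$ rate over $R$ rounds for convex objectives, and accelerated rates under client sampling and gradient noise. The analysis views the algorithms as sampled saddle-point dynamics and relies on a Lyapunov cross term controlled by cocoercivity.

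## 1 Introduction

In federated and decentralized learning, exchanging a vector often costs far more than evaluating a gradient. Agents therefore perform several gradient steps on their own objectives before they communicate. Since the objectives differ, these steps drive the agents apart, and the standard remedy is a correction term that integrates past disagreement. Our aim is to determine whether this scheme, run with a fixed number of local steps, saves communication on arbitrary smooth strongly convex problems.

*Literature review.* SCAFFOLD (Karimireddy et al., 2020) is the reference method of this type when a server is available. Its analysis takes a stepsize inversely proportional to the number of local steps and gives $O(\kappa\log(1/\varepsilon))$ rounds, as for gradient descent. The analyses of FedLin (Mitra et al., 2021) and of the decentralized method Local Exact-Diffusion (Alghunaim, 2024) have the same feature. Later studies of SCAFFOLD exploit quadratic structure or similarity of the objectives, or concentrate on noise (Luo et al., 2025; Mangold et al., 2025).

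The closest earlier work is ProxSkip (Mishchenko et al., 2022). By communicating at random times, it needs $O(\sqrt\kappa\log(1/\varepsilon))$ rounds in expectation with a server, and $O((\sqrt{\kappa/\gamma}+1/\gamma)\log(1/\varepsilon))$ on a graph. Acceleration is also available if agents approximately solve proximal subproblems (Sadiev et al., 2022). Both approaches extend to client sampling (Grudzień et al., 2023; Condat et al., 2023). To our knowledge, it has remained open whether SCAFFOLD and Local Exact-Diffusion themselves accelerate.

For black-box methods whose iterates lie in the span of the available information, $\Omega(\sqrt{\kappa/\gamma}\log(1/\varepsilon))$ rounds are necessary in the worst case (Arjevani and Shamir, 2015; Scaman et al., 2017). This bound is attained by methods that use momentum and Chebyshev acceleration (Scaman et al., 2017; Kovalev et al., 2020).

Our approach comes from the analysis of two-network zero-sum games by Gharesifard and Cortés (2013). There, agreement is enforced by a multiplier that integrates a Laplacian. On digraphs, the Lyapunov function couples the state with this multiplier, and the resulting gradient term is absorbed by cocoercivity. We transfer this mechanism to algorithms with local steps. Related cross terms appear in Kia et al. (2015) and Qu and Li (2019).

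*Statement of contributions.* Let $T$ be the product of the stepsize and the number of local steps, and let $\mu$ and $L$ be the strong convexity and smoothness constants. Our first contribution shows that the worst-case rate per round is $1-\Theta(\rho)$, where
$$\rho=\min\{T\mu,\ \gamma/(TL)\}.$$
The best choice of $T$ gives the optimal number of rounds for all $\kappa$ and $\gamma$. This answers the question above and also removes the term $1/\gamma$ from the ProxSkip bound.

Our second contribution shows that letting the number of local steps grow linearly yields an $O(1/R^2)$ rate for convex objectives. Our third contribution is an accelerated rate for SCAFFOLD with client sampling and a tuned server stepsize. The first result also extends to stochastic gradients. No similarity between the objectives is assumed.

*Organization.* Section 2 collects preliminaries. Section 3 describes the algorithm and analyzes one round of local steps. Sections 4 and 5 treat full participation and client sampling, respectively. Section 6 concludes, and Appendix A treats gradient noise.

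## 2 Preliminaries

We write $|\cdot|$ for the Euclidean norm on $\mathbb R^d$. On $(\mathbb R^d)^n$ we use the inner product $\langle a,b\rangle=\frac1n\sum_i\langle a_i,b_i\rangle$ and its norm $\|\cdot\|$. An $n\times n$ matrix acts on $(\mathbb R^d)^n$ blockwise. A superscript $+$ denotes the value after one round.

### 2.1 Convex analysis

For $0\le\mu\le L$ with $L>0$, let $\mathcal F_{\mu,L}$ be the class of $\mu$-strongly convex functions on $\mathbb R^d$ with $L$-Lipschitz gradient. When $\mu>0$, set $\kappa=L/\mu$. The Bregman divergence of $f$ is
$$D_f(u,v)=f(u)-f(v)-\langle\nabla f(v),u-v\rangle .$$
The following facts are standard (Nesterov, 2004, Section 2.1).

**Lemma 2.1 (Smooth convex functions):** *For $f\in\mathcal F_{\mu,L}$ and $u,v\in\mathbb R^d$,*
$$\max\Big\{\frac\mu2|u-v|^2,\ \frac1{2L}|\nabla f(u)-\nabla f(v)|^2\Big\}\le D_f(u,v)\le\frac L2|u-v|^2 .$$
*In particular, $\nabla f$ is cocoercive, and $u\mapsto u-\eta\nabla f(u)$ is nonexpansive for $0<\eta\le1/L$.*

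Applying the lemma to $D_f(\cdot,w)$ and using Young's inequality gives
$$D_f(u,w)\le 2D_f(v,w)+L|u-v|^2. \tag{1}$$

### 2.2 Graph theory

A *mixing matrix* on $n\ge2$ agents is a symmetric matrix $W$ with $0\preceq W\preceq I$ such that the kernel of $\mathsf M=I-W$ is spanned by the vector of ones. The *spectral gap* $\gamma\in(0,1]$ is the smallest nonzero eigenvalue of $\mathsf M$. On a connected undirected graph, one can take $\mathsf M$ to be the Laplacian divided by its largest eigenvalue. A server corresponds to $W=\frac1n\mathbf 1\mathbf 1^{\top}$, for which $\gamma=1$.

Let $\mathsf M^\dagger$ be the pseudoinverse of $\mathsf M$. Then $\Pi=\mathsf M^\dagger\mathsf M$ is the orthogonal projection onto the vectors whose blocks sum to zero. For such a vector $h$, set $\|h\|_\dagger^2=\langle h,\mathsf M^\dagger h\rangle$. We have
$$\gamma\|h\|_\dagger^2\le\|h\|^2,\qquad \gamma\|\mathsf M^\dagger h\|^2\le\|h\|_\dagger^2. \tag{2}$$

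## 3 Problem statement

Agent $i$ knows a function $f_i\in\mathcal F_{\mu,L}$. The agents seek a minimizer $x^*$ of $f=\frac1n\sum_if_i$, which we assume exists. Set $z_i^*=\nabla f_i(x^*)$, so that $\sum_iz_i^*=0$.

Each agent stores an estimate $x_i$ and a correction $z_i$, initialized with $\sum_iz_i=0$. Fix $K\ge1$ and $0<\eta\le1/L$, and let $T=K\eta$. A round starts with the local steps
$$y_{i,0}=x_i,\qquad y_{i,k+1}=y_{i,k}-\eta\big(\nabla f_i(y_{i,k})-z_i\big),\qquad y_i=y_{i,K}, \tag{3}$$
and ends with a single exchange of the vectors $y_i$,
$$x^+=Wy,\qquad z^+=z-\frac1T\mathsf My. \tag{4}$$
The sum of the corrections remains zero. The scheme is a sampled saddle-point dynamics in which $z$ is the multiplier of the agreement constraint. We write $\tilde x$, $\tilde y$, $\tilde z$ for the errors with blocks $x_i-x^*$, $y_i-x^*$, $z_i-z_i^*$.

**Remark 3.1 (Algorithms covered):** With a server, (3)–(4) is SCAFFOLD with full participation, unit server stepsize, and its usual control variate update ("Option II"). In the notation of Section 5, $z_i=c_i-c$. For general $W$, it is Local Exact-Diffusion with correction gain $1/K$. For $K=1$, it is NIDS (Li et al., 2019), also known as Exact Diffusion (Yuan et al., 2019). •

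### 3.1 Local steps as an implicit step

The next result shows that the last local iterate satisfies an inequality typical of a proximal step of length $T$, however large $K$ is. It refines the classical estimate in the proof of Beck and Teboulle (2009, Theorem 3.1). We drop the agent index and set $\ell_K=3+\frac12\ln K$.

**Proposition 3.2 (One round of local steps):** *Let $f\in\mathcal F_{\mu,L}$, $x^*\in\mathbb R^d$, and $z^*=\nabla f(x^*)$. Run (3) from $x$ with correction $z$, and put $p_k=\nabla f(y_k)-z$. Define*
$$\Delta_1=2TD_f(y,x^*),\qquad \Delta_2=2\eta\sum_{k=0}^{K-1}D_f(x^*,y_k),\qquad \Delta_3=\eta^2\Big(\sum_{k=1}^{K-1}2k|p_k|^2+K|p_K|^2\Big),$$
*and $\Delta=\Delta_1+\Delta_2+\Delta_3$. Then*
$$|y-x^*|^2\le|x-x^*|^2+2T\langle z-z^*,y-x^*\rangle-\Delta. \tag{5}$$
*Moreover:*

*(i) $\Delta_1\ge T\mu|y-x^*|^2$;*

*(ii) $|G|^2\le TL\,\Delta_2$, where $G=\eta\sum_{k=0}^{K-1}(\nabla f(y_k)-z^*)$;*

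*(iii) $\Delta\ge T^2|z-z^*|^2/(1+TL)$;*

*(iv) $\Delta\ge|y-x|^2/\ell_K$.*

*Proof.* Replace $f$ by $D_f(\cdot,x^*)$ and $z$ by $z-z^*$, and translate. We may then assume that $x^*=0$, $f(0)=0$, and $z^*=0$. Let $\varphi=f-\langle z,\cdot\rangle$ and $g_k=\nabla f(y_k)$. Since $\langle p_k,y_k\rangle=\varphi(y_k)+D_f(0,y_k)$,
$$|y_{k+1}|^2-|y_k|^2=-2\eta\varphi(y_k)-2\eta D_f(0,y_k)+\eta^2|p_k|^2. \tag{6}$$
By Lemma 2.1 and $\eta\le 1/L$,
$$\varphi(y_k)-\varphi(y_{k+1})\ge\eta\langle p_{k+1},p_k\rangle+\frac\eta2|p_k-p_{k+1}|^2=\frac\eta2\big(|p_k|^2+|p_{k+1}|^2\big).$$
Multiplying by $k+1$ and summing gives
$$\sum_{k=0}^{K-1}\big(\varphi(y_k)-\varphi(y)\big)\ge\frac\eta2\Big(\sum_{k=0}^{K-1}(2k+1)|p_k|^2+K|p_K|^2\Big).$$
Summing (6) now yields $|y|^2-|x|^2\le-2T\varphi(y)-\Delta_2-\Delta_3$, which is (5).

Statement (i) follows from Lemma 2.1. So does (ii), because $|G|^2\le T\eta\sum_{k<K}|g_k|^2$.

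For (iii), note that $|p_k|$ is nonincreasing, since the gradient step is nonexpansive. Hence $\Delta_3\ge T^2|p_K|^2$, and
$$\Delta\ge\frac TL|g_K|^2+T^2|g_K-z|^2\ge\frac{T^2|z|^2}{1+TL}.$$

For (iv), Lemma 2.1 gives $\Delta_1\ge K\eta^2|g_K|^2$ and $\Delta_2\ge\eta^2|g_0|^2$. Also,
$$x-y=\eta\Big(g_0-g_K+p_K+\sum_{k=1}^{K-1}p_k\Big).$$
By the Cauchy–Schwarz inequality,
$$|x-y|^2\le\Big(1+\frac2K+\sum_{k=1}^{K-1}\frac1{2k}\Big)\Delta\le\ell_K\Delta. \qquad\square$$

## 4 Accelerated convergence under full participation

The inner product in (5) involves the same vector $y$ that drives the multiplier in (4), so it cancels exactly. In this section, $\Delta$ and $\Delta_j$ denote averages over the agents, and $G$ is the stacked vector from Proposition 3.2(ii).

**Lemma 4.1 (Energy balance):** *Along (3)–(4), the energy $E=\|\tilde x\|^2+T^2\|\tilde z\|_\dagger^2$ satisfies $E^+\le E-\Delta$.*

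*Proof.* The blocks of $\tilde z$ sum to zero, so (4) gives
$$T^2\|\tilde z^+\|_\dagger^2=T^2\|\tilde z\|_\dagger^2-2T\langle\tilde z,\tilde y\rangle+\langle\tilde y,\mathsf M\tilde y\rangle .$$
Also, $\|\tilde x^+\|^2=\langle\tilde y,W^2\tilde y\rangle\le\langle\tilde y,W\tilde y\rangle$. Therefore
$$E^+\le\|\tilde y\|^2-2T\langle\tilde z,\tilde y\rangle+T^2\|\tilde z\|_\dagger^2 .$$
Apply (5) to each agent and average. $\square$

To obtain the sharp rate, we add to the energy a term that couples the estimates with the multipliers.

**Theorem 4.2 (Optimal communication complexity):** *Let $\mu>0$, $K\ge1$, $0<\eta\le1/L$, and $\rho=\min\{T\mu,\gamma/(TL)\}$. After $r$ rounds of (3)–(4),*
$$E^r\le2\,(1+\rho/6)^{-r}E^0 .$$
*In particular, choose*
$$T=\sqrt{\gamma/(\mu L)},\qquad K=\big\lceil\sqrt{\gamma\kappa}\,\big\rceil,\qquad\eta=T/K. \tag{7}$$
*Then, for $\varepsilon\in(0,1)$ and every $r\ge7\sqrt{\kappa/\gamma}\,\ln(2/\varepsilon)$,*
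$$\|\tilde x^r\|^2\le\varepsilon\Big(\|\tilde x^0\|^2+\frac{\|\tilde z^0\|^2}{\mu L}\Big).$$

*Proof.* Put $h=T\tilde z$ and $\delta=\rho/4$, and define
$$X=\langle\tilde x,\mathsf M^\dagger h\rangle,\qquad V=E+\delta\|\tilde x\|^2-2\delta X .$$
Since $\rho^2\le\gamma\mu/L\le\gamma$, we have $\delta\le\sqrt\gamma/4\le1/4$. By (2), $|X|\le E/(2\sqrt\gamma)$. Thus
$$\tfrac34E\le V\le\tfrac32E. \tag{8}$$

The updates read
$$\tilde y=\tilde x+h-G,\qquad h^+=h-\mathsf M\tilde y,\qquad \tilde x^+=\tilde y-\mathsf M\tilde y .$$
Hence $\tilde x^+-\tilde x=h^+-G$, and
$$
\begin{aligned}
X^+-X&=\langle\tilde x^+-\tilde x,\mathsf M^\dagger h^+\rangle+\langle\tilde x,\mathsf M^\dagger(h^+-h)\rangle\\
&=\|h^+\|_\dagger^2-\langle G,\mathsf M^\dagger h^+\rangle-\langle\tilde x,\Pi\tilde y\rangle .
\end{aligned} \tag{9}
$$
Young's inequality and (2) give
$$2(X^+-X)\ge\|h^+\|_\dagger^2-\gamma^{-1}\|G\|^2-\|\tilde x\|^2-\|\tilde y\|^2 .$$
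Combining this with Lemma 4.1,
$$E^+-2\delta X^++\delta\|h^+\|_\dagger^2\le V-\Delta_1-\Delta_2+\frac\delta\gamma\|G\|^2+\delta\|\tilde y\|^2 .$$

Cocoercivity absorbs the gradient term: Proposition 3.2(ii) and $\delta\le\gamma/(TL)$ give $\delta\|G\|^2/\gamma\le\Delta_2$. Proposition 3.2(i) gives $\Delta_1\ge4\delta\|\tilde y\|^2$. Since $\|\tilde y\|\ge\|\tilde x^+\|$, we obtain
$$E^+-2\delta X^++\delta\|h^+\|_\dagger^2+3\delta\|\tilde x^+\|^2\le V .$$
Therefore $V^++\delta E^+\le V$. By (8), $(1+\rho/6)V^+\le V$, and the first claim follows.

Under (7), we have $\rho=\sqrt{\gamma/\kappa}\le 1$ and, by (2), $T^2\|\tilde z^0\|_\dagger^2\le\|\tilde z^0\|^2/(\mu L)$. The second claim follows from $\ln(1+\rho/6)\ge\rho/7$. $\square$

The dependence on $\rho$ cannot be improved for any choice of the parameters.

**Proposition 4.3 (Sharpness of the rate):** *For every $W$, $K\ge 1$, and $0<\eta\le1/L$, there are quadratic functions $f_i\in\mathcal F_{\mu,L}$ for which a round acts on $(\tilde x,\tilde z)$ as a linear map with spectral radius at least $1-2\rho$.*

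*Proof.* If $f_i=\frac\mu2|\cdot|^2$ for all $i$, agreement states with $z=0$ are multiplied by $(1-\eta\mu)^K\ge1-T\mu$.

Next, let $f_i=\frac L2|\cdot|^2$ for all $i$. Set $u=(1-\eta L)^K$ and $v=(1-u)/(TL)$. Along an eigenvector of $\mathsf M$ with eigenvalue $\gamma$, the pair $(x,Tz)$ evolves by the matrix
$$\begin{pmatrix}(1-\gamma)u&(1-\gamma)v\\-\gamma u&1-\gamma v\end{pmatrix}.$$
Write its eigenvalues as $1-s_1$ and $1-s_2$, with $|s_1|\le|s_2|$. Then
$$s_1s_2=\gamma v,\qquad s_1+s_2=1-(1-\gamma)u+\gamma v\ge1-u .$$
Thus $|s_2|\ge(1-u)/2$, and so $|s_1|\le2\gamma/(TL)$. One of the two instances proves the claim. $\square$

**Remark 4.4 (Special cases):** With a server, SCAFFOLD needs $O(\sqrt\kappa\log(1/\varepsilon))$ rounds when $K=\lceil\sqrt\kappa\rceil$. For $K=1$ and $\eta=\min\{1/L,\sqrt{\gamma/(\mu L)}\}$, Theorem 4.2 shows that NIDS needs $O((\kappa+\sqrt{\kappa/\gamma})\log(1/\varepsilon))$ iterations. This improves its standard bound $O((\kappa+1/\gamma)\log(1/\varepsilon))$ (Li et al., 2019) when $\gamma\kappa\ll1$. In that regime, NIDS is already optimal in communication. •

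Without strong convexity, we let $T$ grow from round to round. The schedule is modeled on the varying stepsizes of Chambolle and Pock (2011).

**Theorem 4.5 (Accelerated rate for convex objectives):** *Let $f_i\in\mathcal F_{0,L}$ and $T_r=(1+\gamma r/8)/L$ for $r\ge 0$. In round $r\ge1$, run (3)–(4) with $K=\lceil LT_r\rceil$ and $\eta=T_r/K$, and denote the outputs by $y^r,x^r,z^r$. Let*
$$A=\sum_{r=1}^RT_r,\qquad\hat y=\frac1A\sum_{r=1}^RT_ry^r,\qquad\hat x=\frac1n\sum_i\hat y_i .$$
*Then, with $E_0=\|\tilde x^0\|^2+\|\tilde z^0\|_\dagger^2/L^2$,*
$$f(\hat x)-f(x^*)\le\frac{96LE_0}{\gamma R^2},\qquad\|\Pi\hat y\|^2\le\frac{64E_0}{\gamma R^2}.$$

*Proof.* Let $D(y)=\frac1n\sum_iD_{f_i}(y_i,x^*)$ and $E_r=\|\tilde x^r\|^2+T_r^2\|\tilde z^r\|_\dagger^2$. In Lemma 4.1, bound $\Delta$ from below by the mean of $\Delta_1$ and the bound in Proposition 3.2(iii). Using (2) and $LT_r\ge1$, we get
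$$E_r+T_rD(y^r)\le\|\tilde x^{r-1}\|^2+\Big(T_r^2-\frac{\gamma T_r}{4L}\Big)\|\tilde z^{r-1}\|_\dagger^2\le E_{r-1}.$$
The last step uses $T_{r-1}=T_r-\gamma/(8L)$. It follows that $\|\tilde z^r\|_\dagger\le\sqrt{E_0}/T_r$ and, by convexity, that $D(\hat y)\le E_0/A$.

From (4) and summation by parts,
$$A\,\mathsf M\hat y=\sum_{r=1}^RT_r^2(\tilde z^{r-1}-\tilde z^r)=T_0^2\tilde z^0-T_R^2\tilde z^R+\sum_{r=1}^R(T_r^2-T_{r-1}^2)\tilde z^{r-1}.$$
Since $T_r\le2T_{r-1}$, we have $(T_r^2-T_{r-1}^2)/T_{r-1}\le3(T_r-T_{r-1})$. Therefore $A\|\mathsf M\hat y\|_\dagger\le4T_R\sqrt{E_0}$. As $A\ge RT_R/2$,
$$\gamma\|\Pi\hat y\|^2\le\|\mathsf M\hat y\|_\dagger^2\le64E_0/R^2 .$$

Finally, $\sum_iz_i^*=0$ and (1) give
$$f(\hat x)-f(x^*)=\frac1n\sum_iD_{f_i}(\hat x,x^*)\le2D(\hat y)+L\|\Pi\hat y\|^2 .$$
The claim follows because $A\ge\gamma R^2/(16L)$. $\square$

With a server, a common initial point $x^0$, and $z_i^0=\nabla f_i(x^0)-\nabla f(x^0)$, we have $E_0\le2|x^0-x^*|^2$. SCAFFOLD then attains the rate $O(L|x^0-x^*|^2/R^2)$ without momentum.

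## 5 Accelerated convergence under client sampling

We now assume that a server holds $x\in\mathbb R^d$, that agent $i$ holds a control variate $c_i$, and that the server maintains $c=\frac1n\sum_ic_i$. In each round, a set $\mathcal S$ of $s$ agents is drawn uniformly and independently of the past. Let $\theta=s/n$. Each $i\in\mathcal S$ runs (3) from $x$ with $z_i=c_i-c$. Then
$$x^+=x+\frac\omega s\sum_{i\in\mathcal S}(y_i-x),\qquad c_i^+=c_i+\beta\Big(\frac{x-y_i}T-c\Big)\quad(i\in\mathcal S), \tag{10}$$
and the other control variates are unchanged. Here $\omega,\beta\in(0,1]$ are design parameters. The case $\beta=1$ is SCAFFOLD with server stepsize $\omega$.

The Lyapunov function below is modeled on that of Point-SAGA (Defazio, 2016).

**Theorem 5.1 (Convergence with sampled clients):** *Let $\mu>0$, $0<\eta\le1/L$, and $\omega+\beta\le1+1/(2\ell_K)$. Define*
$$\Psi=\frac{1+T\mu/4}\omega|x-x^*|^2+\frac{T^2}{\beta\theta n}\sum_{i=1}^n|c_i-c-z_i^*|^2+\frac{T^2}\theta|c|^2 .$$
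*Then, conditionally on the current state,*
$$\mathbb E\Psi^+\le(1-\rho_s)\Psi,\qquad\rho_s=\min\Big\{\frac{\omega T\mu}{4+T\mu},\ \frac{\beta\theta}{4+4TL}\Big\}.$$
*In particular, with $K=\lceil TL\rceil$ and $\eta=T/K$:*

*(i) if $\beta=1$, $\omega=1/(2\ell_K)$, and $T=\sqrt{\theta\ln(e\kappa)/(\mu L)}$, then $\rho_s^{-1}=O\big(n/s+\sqrt{n\kappa\ln(e\kappa)/s}\big)$;*

*(ii) if $\beta=\omega=1/2$ and $T=\sqrt{\theta/(\mu L)}$, then $\rho_s^{-1}\le8\big(n/s+\sqrt{n\kappa/s}\big)$.*

*Proof.* Translate so that $x^*=0$. Set
$$a=T\mu/4,\qquad C=Tc,\qquad d_i=T(c_i-c-z_i^*),\qquad U=\frac1n\sum_i|d_i|^2 .$$
Note that $\sum_id_i=0$. For $i\in\mathcal S$, let $e_i=x-y_i$. An overline denotes the average over $\mathcal S$, and $v=\overline{|e_i-\bar e|^2}$.

Combine parts (i), (iii), and (iv) of Proposition 3.2 with weights $\frac14,\frac14,\frac12$. Then (5) gives
$$(1+a)|y_i|^2\le|x|^2+2\langle d_i,x-e_i\rangle-\frac{|d_i|^2}{4+4TL}-\frac{|e_i|^2}{2\ell_K}.$$
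From (10),
$$\frac{|x^+|^2}\omega=\frac{1-\omega}\omega|x|^2+\overline{|y_i|^2}-v-(1-\omega)|\bar e|^2 .$$
Multiply this identity by $1+a$, insert the previous bound, and use $\overline{|e_i|^2}\ge|\bar e|^2$. This yields
$$\frac{1+a}\omega\big(|x^+|^2-|x|^2\big)\le-a|x|^2+2\overline{\langle d_i,x-e_i\rangle}-\frac{\overline{|d_i|^2}}{4+4TL}-v-\Big(1-\omega+\frac1{2\ell_K}\Big)|\bar e|^2. \tag{11}$$

The vector $Tc_i$ increases by $\beta(e_i-C)$ for $i\in\mathcal S$, so $C^+=C+\beta\theta(\bar e-C)$. Expanding squares,
$$\frac{U^+-U}{\beta\theta}=2\overline{\langle d_i,e_i-C\rangle}+\beta v+\beta(1-\theta)|\bar e-C|^2, \tag{12}$$
$$\frac{|C^+|^2-|C|^2}\theta=-\beta|C|^2+\beta|\bar e|^2-\beta(1-\beta\theta)|\bar e-C|^2. \tag{13}$$

Add (11)–(13). The terms $\langle d_i,e_i\rangle$ cancel. The coefficients of $v$, $|\bar e|^2$, and $|\bar e-C|^2$ are nonpositive by the hypotheses on $\omega$ and $\beta$. Hence
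$$\Psi^+-\Psi\le-a|x|^2-\beta|C|^2+2\langle\bar d,x-C\rangle-\frac{\overline{|d_i|^2}}{4+4TL}.$$
Since $\mathbb E\bar d=0$ and $\mathbb E\overline{|d_i|^2}=U$, the contraction follows.

Statements (i) and (ii) follow by substitution. For (i), note that $\ell_K=O(\ln(e\kappa))$ and $\ln(e\kappa)\le\kappa$. $\square$

**Remark 5.2 (Comparison with earlier bounds):** The original guarantee for SCAFFOLD is $O(\kappa+n/s)$ rounds, up to logarithms. Part (i) replaces $\kappa$ by $\sqrt{n\kappa\ln(e\kappa)/s}$ for the unmodified algorithm. Part (ii) matches the bounds of Grudzień et al. (2023) and Condat et al. (2023), with a fixed number of plain gradient steps. The theorem does not cover $\omega=\beta=1$, and we do not know whether that choice accelerates when $s<n$. •

## 6 Conclusions and future work

We have shown that a fixed number of drift-corrected gradient steps attains the optimal communication complexity for smooth strongly convex problems, both with a server and on undirected graphs. We have identified the rate for all parameter values up to constants, and obtained accelerated guarantees for convex objectives and sampled clients.

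The optimality concerns communication only. Under (7), each agent evaluates $O((\kappa+\sqrt{\kappa/\gamma})\log(1/\varepsilon))$ gradients, which is more than momentum methods need. Questions left open include unit server steps under sampling, directed networks, and whether the noise term in Appendix A can decrease with $n$ at the accelerated tuning.

## Appendix A

Suppose that each gradient in (3) is replaced by $\nabla f_i(y_{i,k})+\xi_{i,k}$. Assume that, conditionally on the past, $\xi_{i,k}$ has mean zero and second moment at most $\sigma^2$. The proof below uses the suffix-averaging argument of Shamir and Zhang (2013).

**Theorem A.1 (Stochastic gradients):** *Under the hypotheses of Theorem 4.2,*
$$\mathbb E E^r\le2(1+\rho/6)^{-r}E^0+\frac{24\,T\eta\sigma^2\ln(eK)}\rho .$$
*For $T=\sqrt{\gamma/(\mu L)}$ and any $K\ge TL$, the last term equals $24\eta\sigma^2\ln(eK)/\mu$. It can therefore be made arbitrarily small by increasing $K$, without increasing the number of rounds.*

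*Proof.* Condition on the state at the start of a round, fix an agent, and normalize as in the proof of Proposition 3.2. Let $\mathbb E_k$ denote expectation given the past at local step $k$. Smoothness gives
$$\mathbb E_k\varphi(y_{k+1})\le\varphi(y_k)-\frac\eta2|p_k|^2+\frac\eta2\sigma^2 .$$
Hence, for every $u$ that is determined at step $k$,
$$\mathbb E_k|y_{k+1}-u|^2\le|y_k-u|^2-2\eta\big(\mathbb E_k\varphi(y_{k+1})-\varphi(u)+D_f(u,y_k)\big)+2\eta^2\sigma^2. \tag{14}$$

Let $q_k=\mathbb E\varphi(y_k)$, and let $a_j$ be the mean of $q_{K-j+1},\dots,q_K$. For $1\le j<K$, sum (14) over $K-j\le k<K$ with $u=y_{K-j}$. This gives $a_j-q_{K-j}\le\eta\sigma^2$, and so
$$a_j-a_{j+1}=\frac{a_j-q_{K-j}}{j+1}\le\frac{\eta\sigma^2}{j+1}.$$
Thus $q_K=a_1\le a_K+\eta\sigma^2\ln K$. Summing (14) over all $k$ with $u=0$ now gives
$$\mathbb E|y|^2\le|x|^2+2T\langle z,\mathbb Ey\rangle-\mathbb E(\Delta_1+\Delta_2)+2T\eta\sigma^2\ln(eK).$$
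This inequality replaces (5) in Lemma 4.1. Parts (i) and (ii) of Proposition 3.2 still hold on every sample path.

Let $N$ be the vector with blocks $\eta\sum_k\xi_{i,k}$, so that $\mathbb EN=0$ and $\mathbb E\|N\|^2\le T\eta\sigma^2$. We now have $\tilde x^+-\tilde x=h^+-G-N$, and (9) becomes
$$X^+-X=\|h^+\|_\dagger^2-\langle G,\mathsf M^\dagger h^+\rangle-\langle\tilde x-N,\Pi\tilde y\rangle-\langle N,\mathsf M^\dagger h\rangle .$$
The last term has mean zero, and $\mathbb E\|\tilde x-N\|^2\le\|\tilde x\|^2+T\eta\sigma^2$. Repeating the rest of the proof of Theorem 4.2 gives
$$(1+\rho/6)\,\mathbb EV^+\le V+3T\eta\sigma^2\ln(eK).$$
Iterating this inequality and using (8) completes the proof. $\square$
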